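# Limits of Cartier divisors, by counting one length twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esteves proved a formula for the limit cycle of a Cartier divisor in a one-parameter degeneration whose special fibre may be reducible and nonreduced. We give a short, elementary proof in the original generality. For each $k$, the solutions of the equation $da=\pi^k b$ define a module whose colength can be computed in two ways. The resulting identities telescope to the formula.

## 1. The theorem and earlier work

Let $S$ be the spectrum of a discrete valuation ring, with uniformizer $\pi$, closed point $s$ and generic point $\eta$. Let $X$ be a Noetherian scheme, flat over $S$. Assume that the special fibre $X_s$ has pure dimension $m$ and no embedded components. Let $C_1,\dots,C_n$ be the subschemes of $X_s$ defined by the primary components of the zero ideal of $\mathcal O_{X_s}$, and let $\xi_1,\dots,\xi_n$ be their generic points. The $C_i$ need not be reduced.

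We write $\ell$ for length. A closed subscheme $Z\subseteq X_s$ containing no $\xi_i$ has the cycle
$$[Z]=\sum_W \ell(\mathcal O_{Z,w})\,[W],$$
where $W$ runs over the integral closed subschemes of $X_s$ of dimension $m-1$, and $w$ is the generic point of $W$. The *limit* of a closed subscheme $D\subseteq X$ is
$$\lim D=X_s\cap\overline{D\cap X_\eta},$$
where the bar denotes schematic closure in $X$.

**Theorem** (Esteves [1, Theorem 4.1]). *Let $D$ be an effective Cartier divisor on $X$. Suppose that for each $i$ there are effective Cartier divisors $E_i,F_i$ on $X$ and an integer $p_i\ge 0$ such that*
$$\xi_i\notin E_i+F_i\qquad\text{and}\qquad D+E_i=p_iX_s+F_i .$$
*Then*
$$[\lim D]=\sum_{i=1}^n\big([F_i\cap C_i]-[E_i\cap C_i]\big).$$

### Earlier work

The only proof of this statement that I know in the literature is the original one. It first develops a calculus of modifications of coherent sheaves along the $C_i$ [1, §2 and Lemma 3.2]. It then writes the ideal of $D$ as such a modification and derives the formula up to four correction terms for each component. A further induction on the modification shows that the corrections cancel. Esteves, Medeiros and Sousa [2] later applied the theorem to limits of dual curves.

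The theorem is also closely related to the reciprocity law for tame symbols on a two-dimensional local ring, which underlies the commutativity of intersection with divisors. That law offers another approach, but the difficulty then lies in proving the law. Apart from those using algebraic $K$-theory, its proofs include the following.

- Kresch [6] treats normal varieties. He uses normalized blow-ups and Fulton's induction on the excess of intersection [3, Theorem 2.4].
- Roberts and Spiroff [7, Theorem 3.1] treat normal domains algebraically. They first settle the case where two elements have equal orders along their common components. They then use the approximation theorem for Krull domains and an induction on the number of common components.
- The Stacks Project [8] does not assume normality. It constructs tame symbols using finite ring extensions and norms, and proves the law by passing to a finite extension.

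### What is new

The contribution of this note is the proof in Section 2. It treats arbitrary exponents $p_i$ and nonreduced components in a single computation. It uses no sheaf modifications, blow-ups, normalization, norms or tame symbols, and no result from the works above. Beyond basic facts about Noetherian rings, its only tool is the additivity of length.

Section 3, which is not needed for the theorem, records two by-products. First, each partial sum of the formula over $\{i:p_i\le k\}$ is the cycle of an explicit subscheme; this refinement is not in [1]. Second, the reciprocity law for normal domains follows in a few lines.

Some ingredients are classical in spirit. The modules $U_k$ below form the Jantzen filtration [5] of multiplication by $d$. Studying a submodule of a product through its two projections is the idea of Goursat's lemma [4]. Roberts and Spiroff also compute a length in two ways in their equal-order case [7, §4].

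## 2. The proof

Lengths take values in $\mathbb N\cup\{\infty\}$. If $L$ is a submodule of $M=P\oplus Q$, the exact sequence
$$0\to Q/(L\cap Q)\to M/L\to P/\mathrm{pr}_P(L)\to0$$
gives
$$\ell(M/L)=\ell\big(P/\mathrm{pr}_P(L)\big)+\ell\big(Q/(L\cap Q)\big).\tag{1}$$

We first prove the local form of the theorem.

**Proposition.** *Let $A$ be a Noetherian local ring and $\pi\in A$ a nonzerodivisor. Suppose that $\pi A=\mathfrak q_1\cap\dots\cap\mathfrak q_n$, where the $\mathfrak q_i$ are primary for distinct primes $\mathfrak p_i$, and each $B_i=A/\mathfrak q_i$ has dimension one. Let $d\in A$, and suppose that for each $i$*
$$de_i=\pi^{p_i}f_i\qquad\text{with } e_i,f_i\in A\setminus\mathfrak p_i\text{ and } p_i\ge0 .$$
*Put $J=\bigcup_{k\ge0}(dA:\pi^k)$. Then*
$$\ell\big(A/(J+\pi A)\big)=\sum_{i=1}^n\big(\ell(B_i/f_iB_i)-\ell(B_i/e_iB_i)\big).\tag{2}$$

*Proof.* Since $\mathfrak q_i$ is $\mathfrak p_i$-primary, multiplication by $e_i$ or $f_i$ is injective on $B_i$. Its cokernel has finite length because $\dim B_i=1$.

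Let $M=\bigoplus_iB_i$, and denote by a bar the image under the diagonal map $A\to M$. Thus $\bar a=0$ if and only if $a\in\pi A$. The finitely generated module $M/\bar A$ is killed by $\pi$ and vanishes on localizing at each $\mathfrak p_i$, so it has finite length. Write $M_{\ge k}$ for the sum of the $B_i$ with $p_i\ge k$, and define $M_{>k}$, $M_{\le k}$ and $M_{<k}$ likewise.

**Step 1: the equation $da=\pi^kb$.** For $k\ge0$ put
$$R_k=\{(a,b)\in A^2: da=\pi^kb\},$$
$$U_k=\{\bar a:(a,b)\in R_k\},\qquad V_k=\{\bar b:(a,b)\in R_k\},$$
and put $V_{-1}=0$. If $(a,b)\in R_k$, then $\pi^{p_i}f_ia=\pi^ke_ib$. Cancelling the smaller power of $\pi$ shows that
$$a\in\mathfrak q_i\ \text{ if }p_i<k,\qquad f_ia=e_ib\ \text{ if }p_i=k,\qquad b\in\mathfrak q_i\ \text{ if }p_i>k.\tag{3}$$
Hence $U_k\subseteq M_{\ge k}$ and $V_k\subseteq M_{\le k}$. Set
$$u_k=\ell(M_{\ge k}/U_k),\qquad v_k=\ell(M_{\le k}/V_k),$$
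so that $v_{-1}=0$. We also have
$$
\begin{aligned}
\{\bar a:(a,b)\in R_k,\ \bar b=0\}&=U_{k+1},\\
\{\bar b:(a,b)\in R_k,\ \bar a=0\}&=V_{k-1}.
\end{aligned}\tag{4}
$$
Indeed, $(a,\pi b')\in R_k$ if and only if $(a,b')\in R_{k+1}$. For $k\ge1$, likewise, $(\pi a',b)\in R_k$ if and only if $(a',b)\in R_{k-1}$. For $k=0$, the second equality holds because $b=da$.

**Step 2: one length, computed twice.** Fix $k\ge0$. By (3) we can define an $A$-linear map $\varphi:R_k\to M$ whose $i$-th coordinate is the class in $B_i$ of
$$
\begin{cases}
b&\text{if }p_i<k,\\
e_ib=f_ia&\text{if }p_i=k,\\
a&\text{if }p_i>k.
\end{cases}
$$
Let $L$ be its image. We apply (1) to two decompositions of $M$.

First take $P=M_{\ge k}$ and $Q=M_{<k}$. Let $\mu$ be the injective endomorphism of $P$ that multiplies $B_i$ by $f_i$ when $p_i=k$ and is the identity on the other summands. Then $\mathrm{pr}_P\varphi(a,b)=\mu(\bar a)$. So $\mathrm{pr}_P(L)=\mu(U_k)$, which has colength $u_k+\ell(P/\mu P)$ in $P$. Moreover, $\varphi(a,b)\in Q$ exactly when $\bar a=0$. In that case $\bar b\in V_{k-1}\subseteq Q$, so $\varphi(a,b)=\bar b$. Thus $L\cap Q=V_{k-1}$ by (4), and (1) gives
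$$\ell(M/L)=u_k+v_{k-1}+\sum_{p_i=k}\ell(B_i/f_iB_i).\tag{5}$$

Now take $P=M_{\le k}$ and $Q=M_{>k}$. Symmetrically, $\mathrm{pr}_P\varphi(a,b)=\varepsilon(\bar b)$, where $\varepsilon$ multiplies $B_i$ by $e_i$ when $p_i=k$ and is the identity on the other summands. So $\mathrm{pr}_P(L)=\varepsilon(V_k)$. Moreover, $\varphi(a,b)\in Q$ exactly when $\bar b=0$, and then $\varphi(a,b)=\bar a$. Thus $L\cap Q=U_{k+1}$ by (4), and (1) gives
$$\ell(M/L)=u_{k+1}+v_k+\sum_{p_i=k}\ell(B_i/e_iB_i).\tag{6}$$

**Step 3: telescoping.** Put $c_k=u_k+v_{k-1}$. Since $U_0=\bar A$, the length $c_0=\ell(M/\bar A)$ is finite. Comparing (5) and (6), we see that every $c_k$ is finite and that
$$c_{k+1}-c_k=\sum_{p_i=k}\big(\ell(B_i/f_iB_i)-\ell(B_i/e_iB_i)\big).\tag{7}$$
For large $k$ we have $M_{\ge k}=0$ and, since $A$ is Noetherian, $V_{k-1}=\bar J$. Then $c_k=\ell(M/\bar J)$, so
$$c_k-c_0=\ell(\bar A/\bar J)=\ell\big(A/(J+\pi A)\big).$$
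Summing (7) over $k$ gives (2). ∎

**Proof of the Theorem.** The generic fibre is the open set where $\pi$ is invertible. So $\overline{D\cap X_\eta}$ has ideal sheaf $\bigcup_k(\mathcal I_D:\pi^k)$, where $\mathcal I_D$ is the ideal sheaf of $D$. At $\xi_i$ the ideal $\mathcal I_D$ is generated by $\pi^{p_i}$. Hence $\xi_i\notin\lim D$, and both sides of the formula are defined.

Fix an integral closed subscheme $W\subseteq X_s$ of dimension $m-1$, with generic point $w$, and let $A=\mathcal O_{X,w}$. By flatness, $\pi$ is a nonzerodivisor in $A$.

Discard the $C_i$ that do not contain $w$, since they contribute nothing to the coefficient of $[W]$. The others give a primary decomposition $\pi A=\bigcap\mathfrak q_i$, with $A/\mathfrak q_i=\mathcal O_{C_i,w}$ and with $\mathfrak p_i$ corresponding to $\xi_i$. Each $A/\mathfrak q_i$ has dimension one, because $\dim C_i=m$ and $\dim W=m-1$.

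Choose local equations $d,e_i,f_i\in A$ for $D,E_i,F_i$. After multiplying $f_i$ by a unit, the hypotheses say that $de_i=\pi^{p_i}f_i$ and $e_i,f_i\notin\mathfrak p_i$. The two sides of (2) are then the coefficients of $[W]$ on the two sides of the formula. ∎

## 3. Two by-products

### Partial sums

The intermediate terms of the telescoping sum have a geometric meaning.

**Corollary 1.** *Under the hypotheses of the Theorem, for $k\ge0$ let $Z_k\subseteq X_s$ be the subscheme defined by the ideal sheaf*
$$\pi\mathcal O_X+(\pi^{k+1}\mathcal O_X:\mathcal I_D)+(\mathcal I_D:\pi^k).$$
*Then $Z_k$ contains no $\xi_i$, and*
$$[Z_k]=\sum_{p_i\le k}\big([F_i\cap C_i]-[E_i\cap C_i]\big).$$
*In particular, each of these partial sums is effective.*

*Proof.* At $\xi_i$, the first colon ideal is the unit ideal if $p_i>k$, and the second is the unit ideal if $p_i\le k$. So $\xi_i\notin Z_k$.

Localize at $w$ as above. The ideal of $Z_k$ in $\bar A=A/\pi A$ is $U_{k+1}+V_k$. These two modules lie in the complementary summands $M_{>k}$ and $M_{\le k}$. Their sum therefore has colength $c_{k+1}$ in $M$, and colength $c_{k+1}-c_0$ in $\bar A$. Now sum (7). ∎

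**Example.** Let $A=K[[x,y]]$ for a field $K$, with $\pi=x^2y$ and $d=x^4(x-y)$.

- On the component $y=0$, take $(p,e,f)=(0,1,d)$. Its contribution is $5$.
- On the component $x^2=0$, take $(p,e,f)=(2,y^2,x-y)$. Its contribution is $2-4=-2$.

The ideals of $Z_0$, $Z_1$ and $Z_2=\lim D$ are
$$(y,\,x^5),\qquad (y^2,\,x^2y,\,x^3),\qquad (x-y,\,x^3).$$
Their colengths are $5$, $5$ and $3$, in agreement with Corollary 1.

### The reciprocity law

Let $A$ be a two-dimensional normal Noetherian local domain. For a height-one prime $\mathfrak p$, let $\nu_{\mathfrak p}$ be its valuation. Let $\operatorname{ord}_{A/\mathfrak p}:A_{\mathfrak p}^\times\to\mathbb Z$ be the usual order homomorphism, which sends $x\in A\setminus\mathfrak p$ to $\ell(A/(\mathfrak p+xA))$.

The following known statement (see [6] and [7, Theorem 3.1]) follows from the Proposition.

**Corollary 2.** *For nonzero $g,h\in A$, put $t_{\mathfrak p}=h^{\nu_{\mathfrak p}(g)}/g^{\nu_{\mathfrak p}(h)}$. Then*
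$$\sum_{\operatorname{ht}\mathfrak p=1}\operatorname{ord}_{A/\mathfrak p}(t_{\mathfrak p})=0.$$

*Proof.* We use one standard formula [3, Lemma A.2.7]. If $x$ is a nonzerodivisor in a one-dimensional Noetherian local ring $B$, then
$$\ell(B/xB)=\sum_{\mathfrak p\text{ minimal}}\ell(B_{\mathfrak p})\,\ell\big(B/(\mathfrak p+xB)\big).\tag{8}$$

If $g$ is a unit, every term of the sum vanishes. Otherwise put $\pi=g$. By normality, the associated primes $\mathfrak p_i$ of $A/\pi A$ have height one. Put
$$n_i=\nu_{\mathfrak p_i}(g),\qquad N=\prod_i n_i,\qquad d=h^N,\qquad p_i=N\nu_{\mathfrak p_i}(h)/n_i .$$
Then $d/\pi^{p_i}$ is a unit of $A_{\mathfrak p_i}$. Write it as $f_i/e_i$ with $e_i,f_i\in A\setminus\mathfrak p_i$, and note that $(f_i/e_i)^{n_i}=t_{\mathfrak p_i}^N$.

The Proposition now applies. By (8) for the rings $B_i$, the right side of (2) equals
$$N\sum_{\mathfrak p\ni g}\operatorname{ord}_{A/\mathfrak p}(t_{\mathfrak p}).$$
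The element $g$ is a nonzerodivisor on $A/J$. The minimal primes of $J$ are the height-one primes $\mathfrak p$ containing $h$ but not $g$, and at these $J_{\mathfrak p}=h^NA_{\mathfrak p}$. By (8) for $A/J$, or trivially if $J=A$, the left side of (2) equals
$$N\sum_{\mathfrak p\not\ni g}\nu_{\mathfrak p}(h)\operatorname{ord}_{A/\mathfrak p}(g)=-N\sum_{\mathfrak p\not\ni g}\operatorname{ord}_{A/\mathfrak p}(t_{\mathfrak p}).$$
Equating the two sides and dividing by $N$ gives the result. ∎
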